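\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand\cc{\mathcal{C}}
\newcommand\cf{\mathcal{F}}
\newcommand\ck{\mathcal{K}}
\newcommand\cm{\mathcal{M}}
\newcommand\co{\mathcal{O}}
\newcommand\cp{\mathcal{P}}
\newcommand\cu{\mathcal{U}}
\newcommand\cy{\mathcal{Y}}


\begin{document}
\title{Small projectivity classes and obstruction sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cox and Rosick\'y that Vop\v enka's principle makes small projectivity classes in accessible categories accessible. The method also shows that this conclusion is equivalent to the existence of a proper class of almost strongly compact cardinals.
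\end{abstract}
\maketitle

\section{Introduction}
Presentability controls the morphisms out of a fixed object, whereas projectivity is a condition on the morphisms into one. Nevertheless, Cox and Rosick\'y \cite{CR} proved that, under Vop\v enka's principle, small projectivity classes in accessible categories are accessible and accessibly embedded. They gave two proofs, and we know of no others. The first needs pushouts. It goes through pure injectivity and ends with a further consequence of Vop\v enka's principle, \cite[Theorem 6.17]{AR}. The second covers all accessible categories. It presents the category by an infinitary theory and uses a reflection theorem for elementary submodels from \cite{Cox}.

Our proof covers all accessible categories and needs none of these tools. Vop\v enka's principle gives at once that the absence of a morphism into a fixed object is witnessed by a \emph{set} of obstructions (Lemma \ref{obs}). The new point is to use this twice, first over an object and then under an object. This turns projectivity into injectivity with respect to a set of cones (Lemma \ref{twice}), which is accessible by an ordinary closing-off argument. Sections 2 and 3 contain the whole proof. Section 4 is a supplement: it obtains obstruction sets from almost strongly compact cardinals and so determines the exact strength of the theorem.

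Obstruction sets come from the theory of homomorphism dualities \cite{NP}. The recursion in Lemma \ref{obs} is a standard use of Vop\v enka's principle (cf.\ \cite[Chapter 6]{AR} and \cite[Theorem 3.1]{CR}), and the idea of witnessing the failure of a lifting on a small object is present in \cite[Section 4]{CR}.

We assume only the following basic facts about an accessible category $\ck$ (see \cite[Chapters 1 and 2]{AR}).
\begin{enumerate}
\item[(F1)] For any set of objects, there are arbitrarily large regular cardinals $\lambda$ such that $\ck$ is $\lambda$-accessible and these objects are $\lambda$-presentable.
\item[(F2)] If $\ck$ is $\lambda$-accessible, its $\lambda$-presentable objects form an essentially small dense subcategory.
\item[(F3)] For regular $\mu$, a colimit of a diagram of size $<\mu$ of $\mu$-presentable objects is $\mu$-presentable.
\item[(F4)] The categories $\ck\downarrow K$, $K\downarrow\ck$ and $\ck^\to$ are accessible.
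\end{enumerate}

\section{Projectivity and cone-injectivity}
An object $K$ is \emph{projective} to $s:A\to B$ if every $g:K\to B$ lifts through $s$, that is, $g=st$ for some $t:K\to A$. A \emph{small projectivity class} consists of the objects projective to all members of some set of morphisms.

A \emph{cone} is an object $X$, its \emph{vertex}, together with a possibly empty set of morphisms with domain $X$. An object $K$ is \emph{injective} to the cone if every $x:X\to K$ factorizes through one of these morphisms. A \emph{small cone-injectivity class} consists of the objects injective to all members of some set of cones.

Classes of objects are regarded as full subcategories. Such a class is \emph{accessibly embedded} if it is closed under $\lambda$-directed colimits for some regular $\lambda$. The next result uses no large cardinals. For locally presentable categories it is part of \cite[Theorem 4.17]{AR}; we include a proof because we need it in general.

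\begin{propo}\label{cone}
A small cone-injectivity class $\cp$ in an accessible category $\ck$ is accessible and accessibly embedded.
\end{propo}
\begin{proof}
Let $\cp$ be given by a set $\cm$ of cones. Choose $\lambda$ such that $\ck$ is $\lambda$-accessible and all objects occurring in $\cm$ are $\lambda$-presentable. Consider a $\lambda$-directed diagram $(k_{ij}:K_i\to K_j)_{i\leq j\in I}$ with colimit $K$. A morphism from a $\lambda$-presentable object to $K$ factorizes through some $K_i$, and any two factorizations agree at a later stage. Hence $K\in\cp$ if and only if
\begin{itemize}
\item[$(\ast)$] for every cone $\cc\in\cm$ with vertex $X$, every $i$ and every $x:X\to K_i$, there is $j\geq i$ such that $k_{ij}x$ factorizes through a member of $\cc$.
\end{itemize}
Taking $j=i$ shows that $\cp$ is closed under $\lambda$-directed colimits.

Fix a cardinal $\theta=\theta^\lambda$ which bounds $\lambda$, $|\cm|$ and the sizes of all hom-sets between $\lambda$-presentable objects. Write a given $K\in\cp$ as a colimit as above, with all $K_i$ $\lambda$-presentable. Call $J\subseteq I$ \emph{good} if $|J|\leq\theta$, $J$ is $\lambda$-directed, and the diagram restricted to $J$ satisfies $(\ast)$. Every subset of $I$ of size $\leq\theta$ lies in a good one: add an upper bound for each of its subsets of size $<\lambda$ and a witness $j$ for each instance of $(\ast)$ with $i$ in it, and repeat this $\lambda$ times.

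Thus the good sets are $\theta^+$-directed by inclusion and cover $I$, so $K$ is the $\theta^+$-directed colimit of the objects $K_J=\operatorname{colim}_{i\in J}K_i$ with $J$ good. Each $K_J$ lies in $\cp$ by $(\ast)$. It is $\theta^+$-presentable in $\ck$ by (F3), hence also in $\cp$. Since $\theta$ does not depend on $K$, only a set of objects $K_J$ occur up to isomorphism. Therefore $\cp$ is $\theta^+$-accessible.
\end{proof}

\section{Accessibility}
Vop\v enka's principle says that, in any proper class of structures of the same signature, some member embeds elementarily into another. We use the following familiar consequence (cf.\ \cite[Lemma 6.3]{AR}).
\begin{itemize}
\item[(V)] For every sequence of objects $K_i$ of an accessible category, indexed by all ordinals, there is a morphism $K_i\to K_j$ for some $i<j$.
\end{itemize}
Indeed, by (F2) the category embeds fully into a category of presheaves, which are many-sorted algebras. Add to $K_i$ a new sort carrying the ordered set $(i,<)$, and apply the principle.

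An \emph{obstruction set} for an object $T$ is a set $\co$ of objects such that an object $K$ has no morphism to $T$ if and only if $K$ receives a morphism from some member of $\co$.

\begin{lemma}\label{obs}
Under Vop\v enka's principle, every object $T$ of an accessible category has an obstruction set.
\end{lemma}
\begin{proof}
Call an object \emph{bad} if it has no morphism to $T$. An object receiving a morphism from a bad object is bad. So, if $T$ has no obstruction set, then for every set of bad objects there is a bad object receiving a morphism from none of them. By recursion\footnote{As in \cite[Theorem 3.1]{CR}, we use choice for classes here. The alternative proof in Section 4 avoids it.} we choose bad objects $K_j$, for all ordinals $j$, with no morphism $K_i\to K_j$ for $i<j$. This contradicts (V).
\end{proof}

\begin{lemma}\label{twice}
Suppose that all objects of all the categories $\ck\downarrow B$ and $X\downarrow\ck$ have obstruction sets. Then every small projectivity class in $\ck$ is a small cone-injectivity class.
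\end{lemma}
\begin{proof}
It is enough to express projectivity to a single morphism $s:A\to B$ by a set of cones. Let $\co$ be an obstruction set for $s$ in $\ck\downarrow B$. This means that, for every $g:K\to B$,
\begin{itemize}
\item[(1)] $g$ does not lift through $s$ if and only if $gx=b$ for some $b:X\to B$ in $\co$ and some $x:X\to K$.
\end{itemize}
Now regard each $b:X\to B$ in $\co$ as an object of $X\downarrow\ck$, and let $\cc_b$ be an obstruction set for it there. This means that $\cc_b$ is a cone with vertex $X$ and, for every $x:X\to K$,
\begin{itemize}
\item[(2)] there is no $g:K\to B$ with $gx=b$ if and only if $x$ factorizes through a member of $\cc_b$.
\end{itemize}
By (1), $K$ is projective to $s$ exactly when no $b\in\co$ factorizes through $K$. By (2), $b$ does not factorize through $K$ exactly when $K$ is injective to $\cc_b$. So $\{\cc_b\mid b\in\co\}$ is the required set of cones.
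\end{proof}

\begin{theo}[Cox and Rosick\'y]\label{main}
Let $\cp$ be a small projectivity class in an accessible category $\ck$. If Vop\v enka's principle holds, then $\cp$ is accessible and accessibly embedded in $\ck$.
\end{theo}
\begin{proof}
By (F4) and Lemma \ref{obs}, the hypothesis of Lemma \ref{twice} holds. So $\cp$ is a small cone-injectivity class, and Proposition \ref{cone} applies.
\end{proof}

The version for fibrantly generated pairs, \cite[Theorem 3.4]{CR}, follows as in \cite[Remark 3.6(1)]{CR}. Write ${}^\square\cy$ for the class of morphisms having the left lifting property with respect to all members of $\cy$.

\begin{coro}
Let $\cy$ be a set of morphisms of an accessible category $\ck$. If Vop\v enka's principle holds, then ${}^\square\cy$ is accessible and accessibly embedded in $\ck^\to$.
\end{coro}
\begin{proof}
The morphisms $f\to\operatorname{id}_C$ in $\ck^\to$ are the pairs $(df,d)$. Hence ${}^\square\cy$ consists of the objects of $\ck^\to$ projective to $(\operatorname{id}_C,g):\operatorname{id}_C\to g$ for all $g:C\to D$ in $\cy$. Apply Theorem \ref{main} to $\ck^\to$.
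\end{proof}

\section{Another proof of Lemma \ref{obs}}
Vop\v enka's principle entered only through Lemma \ref{obs}. It can be replaced there by the following hypothesis, in which filters are understood to be proper.
\begin{itemize}
\item[(C)] For every infinite cardinal $\mu$ there is a cardinal $\kappa$ such that every $\kappa$-complete filter on any set extends to a $\mu$-complete ultrafilter.
\end{itemize}
By \cite[Proposition 2.4]{BR}, (C) holds if and only if there is a proper class of almost strongly compact cardinals. Vop\v enka's principle implies (C), since it gives a proper class of extendible, hence strongly compact, cardinals (see \cite{BCMR}).

The next proof is the usual ultrafilter argument for compactness theorems of de Bruijn--Erd\H os type. For relational structures, see Feller and Holy \cite[Proposition 16]{FH}, who also prove converses.

\begin{propo}\label{ultra}
Under {\rm (C)}, every object $T$ of an accessible category $\ck$ has an obstruction set.
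\end{propo}
\begin{proof}
Let $\ck$ be $\lambda$-accessible, and take an infinite $\mu$ with $\mu>|\ck(X,T)|$ for all $\lambda$-presentable $X$. Let $\kappa$ be given by (C). After enlarging it, we may assume that $\kappa\geq\lambda$ is regular and $\ck$ is $\kappa$-accessible. We claim that the $\kappa$-presentable objects with no morphism to $T$, taken up to isomorphism, form an obstruction set. It suffices to show that if $(k_i:K_i\to K)_{i\in I}$ is a $\kappa$-directed colimit and each $K_i$ has a morphism $t_i:K_i\to T$, then $K$ has a morphism to $T$.

The sets $\{j\in I\mid j\geq i\}$ generate a $\kappa$-complete filter. Extend it to a $\mu$-complete ultrafilter $\cu$. Given $x:X\to K$ with $X$ $\lambda$-presentable, write $x=k_ix'$. The function $j\mapsto t_jk_{ij}x'$, defined for $j\geq i$, takes fewer than $\mu$ values. So it has a constant value $\tau(x):X\to T$ on a set in $\cu$. Any two factorizations of $x$ eventually agree, so $\tau(x)$ depends only on $x$. It follows that $\tau(xa)=\tau(x)a$ for every $a:X'\to X$ with $X'$ $\lambda$-presentable. By density (F2), the cocone $\tau$ induces a morphism $K\to T$.
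\end{proof}

\begin{theo}\label{exact}
The following are equivalent.
\begin{enumerate}
\item There is a proper class of almost strongly compact cardinals.
\item All objects of accessible categories have obstruction sets.
\item All small projectivity classes in accessible categories are accessible and accessibly embedded.
\item All small projectivity classes in locally presentable categories are accessible.
\end{enumerate}
\end{theo}
\begin{proof}
Proposition \ref{ultra} gives (1)$\Rightarrow$(2), the proof of Theorem \ref{main} gives (2)$\Rightarrow$(3), and (3)$\Rightarrow$(4) is trivial.

Assume (4). We verify (C) for a given $\mu$, which we may take to be regular. Consider the category of $\mu$-complete Boolean algebras and homomorphisms preserving meets of size $<\mu$. It is a variety with a set of operations of arities $<\mu$, so it is locally presentable. The algebras having a morphism to the two-element algebra $\mathbf 2$ are those projective to the morphism from $\mathbf 2$ to the terminal algebra. By (4), they form a category $\cp$ which has $\kappa$-directed colimits for some regular $\kappa$.

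Let $\cf$ be a $\kappa$-complete filter on a set $I$. The power sets $P(J)$, $J\in\cf$, with the restriction maps $Z\mapsto Z\cap J'$ for $J'\subseteq J$, form a $\kappa$-directed diagram. It lies in $\cp$ because each $J$ is non-empty. Its colimit in $\cp$ has a morphism to $\mathbf 2$, so there are compatible morphisms $h_J:P(J)\to\mathbf 2$. Then $h_I^{-1}(1)$ is a $\mu$-complete ultrafilter on $I$. It contains each $J\in\cf$ because $h_I(J)=h_J(J)=1$.
\end{proof}

\begin{rem}
The lower bound given in \cite[Examples 3.2(2) and 3.7(2)]{CR} is the existence of $0^\#$. Condition (1) of Theorem \ref{exact} is also equivalent to the accessibility of all powerful images of accessible functors. This is due to Brooke-Taylor and Rosick\'y \cite{BR} and Boney and Unger \cite{BU}, building on Makkai and Par\'e \cite{MP}.
\end{rem}

\begin{thebibliography}{9}

\bibitem{AR} J. Ad\'amek and J. Rosick\'y, \emph{Locally Presentable and Accessible Categories}, Cambridge University Press, 1994.

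\bibitem{BCMR} J. Bagaria, C. Casacuberta, A. R. D. Mathias and J. Rosick\'y, \emph{Definable orthogonality classes in accessible categories are small}, J. Eur. Math. Soc. 17 (2015), 549--589.

\bibitem{BU} W. Boney and S. Unger, \emph{Large cardinal axioms from tameness in AECs}, Proc. Amer. Math. Soc. 145 (2017), 4517--4532.

\bibitem{BR} A. Brooke-Taylor and J. Rosick\'y, \emph{Accessible images revisited}, Proc. Amer. Math. Soc. 145 (2017), 1317--1327.

\bibitem{Cox} S. Cox, \emph{Maximum deconstructibility in module categories}, J. Pure Appl. Algebra 226 (2022).

\bibitem{CR} S. Cox and J. Rosick\'y, \emph{Fibrantly generated weak factorization systems}, arXiv:2201.06782.

\bibitem{FH} R. Feller and P. Holy, \emph{Large cardinal characterizations via compactness for list colourings}, arXiv:2608.20883.

\bibitem{MP} M. Makkai and R. Par\'e, \emph{Accessible Categories: The Foundations of Categorical Model Theory}, Contemp. Math. 104, Amer. Math. Soc., 1989.

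\bibitem{NP} J. Ne\v set\v ril and A. Pultr, \emph{On classes of relations and graphs determined by subobjects and factorobjects}, Discrete Math. 22 (1978), 287--300.

\end{thebibliography}
\end{document}
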